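\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Net}{\mathcal{C}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\xh}[1]{\hat{\mathbf{x}}^{(#1)}}
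\newcommand{\xt}[1]{\tilde{\mathbf{x}}^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DontPrintSemicolon

\title{Robust 1-bit Compressed Sensing via Convexity:\\ A Short Analysis of Iterative Hard Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1-bit compressed sensing, a $k$-sparse unit vector in $\R^n$ has to be recovered from the signs of $m$ linear measurements. A theorem of Matsumoto and Mazumdar states that, with $m=O(\frac{k}{\epsilon}\log\frac{n}{k\epsilon})$ Gaussian measurements, normalized Binary Iterative Hard Thresholding (BIHT) recovers all such vectors to within $O(\epsilon+\tau\sqrt{\log(2e/\tau)})$, even if an adversary flips $\tau m$ signs. The noiseless estimate behind this theorem has a long proof, and it has since been corrected at the cost of a factor $\sqrt{\log(2e/\epsilon)}$ in $m$. In this paper, we give a short, self-contained proof of the theorem as originally stated, without that factor and with smaller constants. Apart from the noise, a BIHT step is a difference of two subgradients of the convex function $\bv\mapsto\|\bA\bv\|_1$. We bound it by two difference quotients, which, unlike the signs, are Lipschitz. A single net, Bernstein's inequality and the Gaussian tail bound then suffice.
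\end{abstract}

\section{Introduction}

Compressed sensing recovers a sparse signal from far fewer linear measurements than its dimension \citep{CRT06,Don06}. Its 1-bit version, due to \citet{BB08}, keeps only the sign of each measurement. Given a matrix $\bA\in\R^{m\times n}$ and the responses $\sign(\bA\bx)$, one seeks an estimate within Euclidean distance $\epsilon$ of the $k$-sparse unit vector $\bx$. The same matrix should work for every $\bx$.

\citet{JLBB13} showed that order $k/\epsilon$ measurements are necessary and, up to a logarithm, sufficient. They also proposed \emph{binary iterative hard thresholding} (BIHT), which alternates a subgradient step with a projection onto the sparse vectors. For its normalized form, \citet{FJPY22} obtained the optimal dependence on $\epsilon$, and \citet{MM24} obtained the optimal dependence on both $k$ and $\epsilon$, in each case up to logarithms. Both analyses go through a \emph{restricted approximate invertibility condition} (RAIC). It says that the step taken from a sparse unit vector $\bu$ is close to the ideal step $\bx-\bu$.

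Our subject is the noise-tolerant version of this result \citep[Theorem~3.1]{MM23}. It asserts that $O(\frac{k}{\epsilon}\log\frac{n}{k\epsilon})$ Gaussian measurements bring the error of BIHT down to $O(\epsilon+\tau\sqrt{\log(2e/\tau)})$ when any $\tau m$ responses may be flipped. Its proof bounds the effect of the flips and imports the noiseless RAIC from an early version of \citet{MM24}. Most of the difficulty lies in the imported result. Because the sign function is discontinuous, an estimate on a net does not extend directly to nearby points, and a second analysis is needed at small distances. Moreover, the later version of that result requires an additional factor $\sqrt{\log(2e/\epsilon)}$ in the number of measurements. Accordingly, \citet[Section~2.3]{MMu26} quote the noisy RAIC with a corrected sample complexity that includes this factor.

\subsection{Our Contributions}

We prove the theorem of \citet{MM23}, noiseless part included, from textbook facts. The proof gives the sample complexity as originally stated, the same rate of convergence, and smaller constants. We are not aware of another proof that avoids the additional factor.

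The main point is that the discontinuity can be removed before any probability is used. The vector $\bA^\T\sign(\bA\bv)$ is a subgradient of $\|\bA\bv\|_1$, so its component in any direction is at most a difference quotient in that direction. We add the two quotients belonging to $\bx$ and $\bu$. The sum is Lipschitz, its mean is almost the ideal step, and its variance is small when $\bx$ and $\bu$ are close. An ordinary net argument therefore applies. We need no binary embedding theorem, no count of the cells cut out by the measurements, and no distinction between small and large distances. Nor do we decompose the step orthogonally or condition on the mismatched measurements.

\subsection{Other Related Works}

The closest alternative proof is that of \citet{CY24}, who treat general quantizers and signal sets, including adversarial flips, with rates that are optimal up to logarithms for sparse signals. They already merge the two distance regimes. Their covering argument still works with the discontinuous gradient and relies on an embedding theorem for the quantized measurements. More recently, the RAIC has been used for BIHT without normalization \citep{MMu26}, for signals that are not exactly sparse \citep{CM26}, and for other discontinuous observations \citep{ABC26}.

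Several ingredients below are borrowed. The passage from the RAIC to convergence, with its factor $4$ and its square-root recurrence, is that of \citet{MM23,MM24}. We express it in a dual norm, as do \citet{FJPY22} and \citet{CY24}. The union bound over corruption patterns is from \citet{MM23}. Controlling subgradients through difference quotients is classical in convex analysis \citep[Sections~24--25]{Roc70}, and \citet{Nie92} used it for convex $M$-estimators. Other continuous substitutes for the sign appear in \citet{PV14}, who also study the concentration of $\|\bA\bv\|_1$, and in \citet{GS23}. What we add is the use of paired difference quotients to prove the RAIC.

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and recalls the algorithm. Section~\ref{sec:main} states the convergence theorem and the RAIC, which are derived from three lemmas in Sections~\ref{sec:pf-main} and~\ref{sec:pf-raic}. The lemmas are proved in the appendix.

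\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $k,m,n$ be positive integers with $n\ge 2k$, as in \citet{MM23}. The matrix $\bA\in\R^{m\times n}$ always has independent rows $\bA_1,\dots,\bA_m\sim\mathcal{N}(\mathbf{0},\mathbf{I}_n)$. Signs are taken entrywise, with $\sign(0)=1$. We write $d_H$ for Hamming distance, $\|\bv\|_0$ for the number of nonzero entries of $\bv$, $S^{n-1}$ for the unit sphere, and $\Sigma^n_k=\{\bv\in\R^n:\|\bv\|_0\le k\}$. Put
\[
\K=S^{n-1}\cap\Sigma^n_{2k},\qquad \|\bv\|_{\K}=\max_{\bw\in\K}\ip{\bv}{\bw}.
\]
This is a norm, and $\ip{\bv}{\bp}\le\|\bv\|_{\K}\|\bp\|_2$ for all $\bp\in\Sigma^n_{2k}$. Logarithms are natural. Finally, let
\[
\kappa=\sqrt{\pi/2},\qquad \psi(\tau)=\tau\sqrt{\log(2e/\tau)}\quad(0<\tau\le1),\qquad \psi(0)=0.
\]

\subsection{Hard Thresholding and the BIHT Algorithm}

\begin{definition}[Top-$k$ hard thresholding]
For $\bv\in\R^n$, the vector $T_k(\bv)$ agrees with $\bv$ on $k$ entries of largest magnitude and vanishes elsewhere. It is a nearest point to $\bv$ in $\Sigma^n_k$.
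\end{definition}

Algorithm~\ref{alg} is normalized BIHT with the usual step size $\eta=\sqrt{2\pi}=2\kappa$. Our results hold for every starting point and every way of breaking ties. Should $\xt{t}$ be zero, $\xh{t}$ may be taken to be any $k$-sparse unit vector.

\begin{algorithm}[h]
\caption{Normalized BIHT, with input $\by$ and $\bA$}\label{alg}
Choose $\xh{0}\in S^{n-1}\cap\Sigma^n_k$\;
\For{$t=1,2,3,\dots$}{
$\xt{t}\gets\xh{t-1}+\frac{\kappa}{m}\bA^\T\bigl(\by-\sign(\bA\xh{t-1})\bigr)$\;
$\xh{t}\gets T_k(\xt{t})/\|T_k(\xt{t})\|_2$\;
}
\end{algorithm}

\subsection{Some Standard Facts}

\begin{fact}[{Nets; \citealp[Corollary~4.2.13]{Ver18}}]\label{fact:net}
For $0<\gamma\le1$, there is a set of at most $(3/\gamma)^d$ points of $S^{d-1}$ such that every point of $S^{d-1}$ is within distance $\gamma$ of one of them.
\end{fact}

\begin{fact}[{Bernstein's inequality; \citealp[Theorem~2.10]{BLM13}}]\label{fact:bernstein}
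Let $X_1,\dots,X_m$ be independent copies of $X$. Suppose that $\nu,\beta>0$ and $\E|X|^q\le\frac{q!}{2}\nu\beta^{q-2}$ for all integers $q\ge2$. Then, for $s>0$,
\[
\Pr\Bigl(\frac1m\sum_{i=1}^m X_i>\E X+\sqrt{2\nu s}+\beta s\Bigr)\le e^{-sm}.
\]
\end{fact}

We also use the following elementary properties of a standard Gaussian vector $\bZ$. Its length and direction are independent, and $\kappa\,\E|\ip{\bZ}{\bv}|=\|\bv\|_2$. If two nonzero vectors make an angle $\theta$, their inner products with $\bZ$ differ in sign with probability $\theta/\pi$. For a unit vector $\bv$ and $r\ge0$, we have $\Pr(\ip{\bZ}{\bv}>r)\le e^{-r^2/2}$.

\section{Main Result and Technical Overview}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\epsilon,\rho\in(0,1]$, $\tau\in[0,1]$ and $\epsilon_0\ge\epsilon+72\,\psi(\tau)$. Suppose that
\begin{equation}\label{eq:m-main}
m\ge\frac{5400}{\epsilon}\log\left(\binom{n}{2k}\Bigl(\frac{1600}{\epsilon}\Bigr)^{2k}\frac{3}{\rho}\right)
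=O\Bigl(\frac{k}{\epsilon}\log\frac{n}{\epsilon k}+\frac1\epsilon\log\frac1\rho\Bigr).
\end{equation}
With probability at least $1-\rho$, the following holds simultaneously for all $\bx\in S^{n-1}\cap\Sigma^n_k$ and all $\by\in\{-1,1\}^m$ with $d_H(\by,\sign(\bA\bx))\le\tau m$. The iterates of Algorithm~\ref{alg} satisfy
\begin{equation}\label{eq:rate}
\|\bx-\xh{t}\|_2\le 2^{2^{-t}}\epsilon_0^{\,1-2^{-t}}\qquad\text{for all }t\ge0.
\end{equation}
In particular, $\limsup_{t\to\infty}\|\bx-\xh{t}\|_2\le\epsilon_0$.
\end{theorem}

\begin{remark}[Comparison with the original statement]
Theorem~3.1 of \citet{MM23} draws the same conclusion for
\[
m\ge\frac{4bc}{\epsilon}\log\left(\binom nk^2\binom n{2k}\Bigl(\frac{12b}{\epsilon}\Bigr)^{2k}\frac{3a}{\rho}\right),
\qquad
\epsilon_0=\epsilon+\frac{c}{c_2}\bigl(c_3\sqrt{\epsilon\tau}+c_4\psi(\tau)\bigr),
\]
where $a=16$, $b\approx379.1$, $c\approx32$, $c_2\approx0.381$, $c_3\approx1.18$ and $c_4\approx9.09$. Since $4bc>48000$ and $12b>4500$, their condition on $m$ implies \eqref{eq:m-main}. Since $cc_4/c_2>760$, their $\epsilon_0$ is allowed in Theorem~\ref{thm:main}. Their theorem therefore follows with its own constants. They write the asymptotic bound with $\lim$; there as here, it is the bound on the upper limit that results from \eqref{eq:rate}.
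\end{remark}

\subsection{The Restricted Approximate Invertibility Condition under Adversarial Noise}

The main technical theorem compares the step taken at $\bu$ with $\bx-\bu$.

\begin{theorem}[RAIC under adversarial noise]\label{thm:raic}
Let $\delta\in(0,\frac12]$, $\rho\in(0,1]$ and $\tau\in[0,1]$. Suppose that
\begin{equation}\label{eq:m-raic}
m\ge\frac1\delta\log\left(\binom n{2k}^3\Bigl(\frac{3}{\delta^2}\Bigr)^{6k}\frac3\rho\right).
\end{equation}
With probability at least $1-\rho$, all $\bx,\bu\in\K$ and all $\by\in\{-1,1\}^m$ with $d_H(\by,\sign(\bA\bx))\le\tau m$ satisfy
\begin{equation}\label{eq:raic}
\Bigl\|\frac\kappa m\bA^\T\bigl(\by-\sign(\bA\bu)\bigr)-(\bx-\bu)\Bigr\|_{\K}
\le5\sqrt{\delta\|\bx-\bu\|_2}+40\,\delta+6\,\psi(\tau).
\end{equation}
\end{theorem}

\subsection{Technical Overview}

The error after an iteration is at most four times the left side of \eqref{eq:raic}, evaluated at the previous iterate (Lemma~\ref{lem:threshold}). Theorem~\ref{thm:main} then follows from Theorem~\ref{thm:raic} by induction. The proof of Theorem~\ref{thm:raic} has three steps.

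\begin{enumerate}
\item[(a)] By convexity, the component of the noiseless step in a direction $\bw$ is at most a sum $D(\bx,\bu,\bw)$ of two difference quotients with increment $\delta$. An upper bound is all we need, since $\|\cdot\|_{\K}$ is a maximum over $\bw$.

\item[(b)] For fixed vectors, $D$ has mean at most $\ip{\bx-\bu}{\bw}+\delta$. A measurement contributes nothing to $D$ unless it separates two of the four points in the quotients, which has probability $O(\|\bx-\bu\|_2+\delta)$. Bernstein's inequality turns this into the square-root term of \eqref{eq:raic} (Lemma~\ref{lem:quotient}).

\item[(c)] On sparse vectors, $D$ is Lipschitz with constant $O(1/\delta)$, so a $\delta^2$-net makes the bound uniform. The fineness of the net enters $m$ only inside the logarithm. One estimate for signed sums of rows (Lemma~\ref{lem:rows}) gives both the Lipschitz constant and the effect of the flips.
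\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}

\subsection{An Intermediate Result}

The following standard lemma is proved in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:threshold}
For every $\bx\in S^{n-1}\cap\Sigma^n_k$ and $t\ge1$, we have $\|\xh{t}-\bx\|_2\le4\|\xt{t}-\bx\|_{\K}$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $\delta=\epsilon/900$. Then $3/\delta^2\le(1600/\epsilon)^2$, so the logarithm in \eqref{eq:m-raic} is at most six times the one in \eqref{eq:m-main}. Hence \eqref{eq:m-raic} holds, and we may work on the event of Theorem~\ref{thm:raic}.

Write $d_t=\|\bx-\xh{t}\|_2$. For $\bu=\xh{t-1}$, the left side of \eqref{eq:raic} is $\|\xt{t}-\bx\|_{\K}$. Lemma~\ref{lem:threshold} therefore gives
\[
d_t\le20\sqrt{\delta d_{t-1}}+160\,\delta+24\,\psi(\tau)\le\tfrac23\sqrt{\epsilon_0d_{t-1}}+\tfrac13\epsilon_0 .
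\]
Let $r_t$ be the right side of \eqref{eq:rate}. It lies between $\epsilon_0$ and $2$, and it satisfies $r_0=2$ and $r_t=\sqrt{\epsilon_0r_{t-1}}$. If $\epsilon_0\ge2$, then $d_t\le2\le r_t$ for all $t$. Otherwise $\epsilon_0\le r_t$, so $d_{t-1}\le r_{t-1}$ implies $d_t\le\frac23r_t+\frac13r_t=r_t$. As $d_0\le2=r_0$, induction proves \eqref{eq:rate}. Finally, $r_t\to\epsilon_0$.
\end{proof}

\section{Proof of the Main Technical Theorem (Theorem~\ref{thm:raic})}\label{sec:pf-raic}

\subsection{Discussion and Preliminaries}

The hypotheses of Theorem~\ref{thm:raic} are in force in this section and in Appendix~\ref{app:conc}. Define
\[
F(\bv)=\frac\kappa m\|\bA\bv\|_1,\qquad g(\bv)=\frac\kappa m\bA^\T\sign(\bA\bv).
\]
The function $F$ is a seminorm, and $\ip{g(\bv)}{\bp}\le F(\bp)$ for all $\bv,\bp$, with equality when $\bp=\bv$. Thus $\ip{g(\bv)}{\bp-\bv}\le F(\bp)-F(\bv)$. Apply this to $(\bv,\bp)=(\bx,\bx+\delta\bw)$ and to $(\bv,\bp)=(\bu,\bu-\delta\bw)$, and add the results:
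\begin{equation}\label{eq:convex}
\ip{g(\bx)-g(\bu)}{\bw}\le D(\bx,\bu,\bw):=\frac{F(\bx+\delta\bw)-F(\bx)}{\delta}+\frac{F(\bu-\delta\bw)-F(\bu)}{\delta}.
\end{equation}

Next, apply Fact~\ref{fact:net} with $\gamma=\delta^2$ on each set of $2k$ coordinates, and let $\Net\subseteq\K$ be the union of the resulting nets. Every $\bv\in\K$ then has a neighbor $\bv'\in\Net$ with
\begin{equation}\label{eq:net}
\bv-\bv'\in\Sigma^n_{2k},\qquad\|\bv-\bv'\|_2\le\delta^2 .
\end{equation}
Since $|\Net|\le\binom n{2k}(3/\delta^2)^{2k}$, condition \eqref{eq:m-raic} gives
\begin{equation}\label{eq:union}
|\Net|^3e^{-\delta m}\le\rho/3 .
\end{equation}
We need two concentration inequalities, both proved in Appendix~\ref{app:conc}.

\begin{lemma}[Difference quotients]\label{lem:quotient}
Fix $\bx,\bu,\bw\in S^{n-1}$. With probability at least $1-e^{-\delta m}$,
\[
D(\bx,\bu,\bw)\le\ip{\bx-\bu}{\bw}+5\sqrt{\delta\|\bx-\bu\|_2}+10\,\delta .
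\]
\end{lemma}

\begin{lemma}[Signed sums of rows]\label{lem:rows}
Fix $\sigma\in[0,1]$. With probability at least $1-\rho/3$, every $\bz\in\{-1,0,1\}^m$ with $\|\bz\|_0\le\sigma m$ satisfies
\[
\frac1m\|\bA^\T\bz\|_{\K}\le2\psi(\sigma)+\delta .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:raic}}

\begin{proof}
By \eqref{eq:union}, with probability at least $1-\rho$, the bound of Lemma~\ref{lem:quotient} holds for all triples in $\Net^3$ and that of Lemma~\ref{lem:rows} holds for both $\sigma=1$ and $\sigma=\tau$. Assume this event.

The case $\sigma=1$, with $\bz=\sign(\bA\bv)$, shows that every $\bv\in\Sigma^n_{2k}$ satisfies
\[
F(\bv)=\ip{g(\bv)}{\bv}\le\kappa\bigl(2\sqrt{\log(2e)}+\tfrac12\bigr)\|\bv\|_2\le4\|\bv\|_2 .
\]
Let $\bx,\bu,\bw\in\K$, with neighbors $\bx',\bu',\bw'$ as in \eqref{eq:net}. Each of $F(\bx-\bx')$, $F(\bu-\bu')$ and $F(\bw-\bw')$ is at most $4\delta^2$. By the triangle inequality for $F$, and since $\delta\le\frac12$,
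\[
D(\bx,\bu,\bw)-D(\bx',\bu',\bw')\le\frac{2F(\bx-\bx')+2F(\bu-\bu')}{\delta}+2F(\bw-\bw')\le16\delta+8\delta^2\le20\delta .
\]
The vectors $\bx'-\bu'$ and $\bx-\bu$ are at distance at most $2\delta^2\le\delta$, and $\|\bx-\bu\|_2\le2$. Hence
\[
\ip{\bx'-\bu'}{\bw'}\le\ip{\bx-\bu}{\bw}+2\delta,\qquad
\sqrt{\delta\|\bx'-\bu'\|_2}\le\sqrt{\delta\|\bx-\bu\|_2}+\delta .
\]
Combine these three estimates with \eqref{eq:convex} and with Lemma~\ref{lem:quotient} at $(\bx',\bu',\bw')$:
\[
\ip{g(\bx)-g(\bu)}{\bw}\le\ip{\bx-\bu}{\bw}+5\sqrt{\delta\|\bx-\bu\|_2}+(20+2+5+10)\,\delta .
\]
As $\bw\in\K$ is arbitrary, we obtain the noiseless RAIC,
\begin{equation}\label{eq:noiseless}
\|g(\bx)-g(\bu)-(\bx-\bu)\|_{\K}\le5\sqrt{\delta\|\bx-\bu\|_2}+37\,\delta .
\end{equation}

To include the flips, put $\bz=\frac12(\by-\sign(\bA\bx))\in\{-1,0,1\}^m$. Then $\|\bz\|_0\le\tau m$, and
\[
\frac\kappa m\bA^\T\bigl(\by-\sign(\bA\bu)\bigr)=g(\bx)-g(\bu)+\frac{2\kappa}{m}\bA^\T\bz .
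\]
By the case $\sigma=\tau$, the last term has $\K$-norm at most $2\kappa(2\psi(\tau)+\delta)\le6\psi(\tau)+3\delta$. Adding this to \eqref{eq:noiseless} gives \eqref{eq:raic}.
\end{proof}

\appendix

\section{Proofs of the Concentration Inequalities, Lemmas~\ref{lem:quotient} and~\ref{lem:rows}}\label{app:conc}

\begin{proof}[Proof (Lemma~\ref{lem:quotient})]
Write $d=\|\bx-\bu\|_2$. The quantity $D(\bx,\bu,\bw)$ is the average of $m$ independent copies of
\[
X=\frac\kappa\delta\Bigl(|\ip{\bZ}{\bx+\delta\bw}|-|\ip{\bZ}{\bx}|+|\ip{\bZ}{\bu-\delta\bw}|-|\ip{\bZ}{\bu}|\Bigr),
\qquad\bZ\sim\mathcal N(\mathbf 0,\mathbf I_n).
\]
Since $\|\bv\|_2-1\le\frac12(\|\bv\|_2^2-1)$ for every $\bv$,
\begin{equation}\label{eq:mean}
\E X=\frac{\|\bx+\delta\bw\|_2-1}{\delta}+\frac{\|\bu-\delta\bw\|_2-1}{\delta}\le\ip{\bx-\bu}{\bw}+\delta .
\end{equation}

Let $B$ be the event that the four inner products in $X$ do not all have the same sign. Outside $B$ the four terms cancel. Together with the triangle inequality, this gives
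\[
|X|\le2\kappa\,|\ip{\bZ}{\bw}|\,\mathbf 1_B .
\]
On $B$, the signs differ for one of the pairs $(\bx,\bu)$, $(\bx,\bx+\delta\bw)$ and $(\bu,\bu-\delta\bw)$. The first pair makes an angle $2\arcsin(d/2)\le\pi d/2$. Each of the others makes an angle at most $\arcsin\delta\le\pi\delta/2$. Therefore $\Pr(B)\le p:=d/2+\delta$.

Project $\bZ$ onto the span of $\bx,\bu,\bw$, and let $R$ be the length of the projection. Then $|\ip{\bZ}{\bw}|\le R$. The event $B$ depends only on the direction of the projection, so it is independent of $R$. The span has dimension at most three, so $\E R^q\le\mu_q$, the $q$th moment of the length of a standard Gaussian vector in $\R^3$. These moments satisfy $\mu_2=3$, $\mu_3=8\sqrt{2/\pi}<9$ and $\mu_{q+2}=(q+3)\mu_q$. By induction, $\mu_q\le\frac32q!$ for all integers $q\ge2$. As $2\kappa=\sqrt{2\pi}$,
\[
\E|X|^q\le(2\kappa)^q\mu_q\,p\le\frac{q!}{2}\,(6\pi p)\,(\sqrt{2\pi})^{q-2}.
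\]
Apply Fact~\ref{fact:bernstein} with $\nu=6\pi p$, $\beta=\sqrt{2\pi}$ and $s=\delta$. With probability at least $1-e^{-\delta m}$,
\[
D(\bx,\bu,\bw)-\E X\le\sqrt{6\pi\delta d+12\pi\delta^2}+\sqrt{2\pi}\,\delta\le5\sqrt{\delta d}+9\delta .
\]
Adding \eqref{eq:mean} proves the lemma.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:rows})]
The case $\sigma=0$ is trivial, so let $\sigma>0$. Give each $\bz\in\{-1,0,1\}^m$ the weight $(\sigma/2)^{\|\bz\|_0}$. The weights sum to $(1+\sigma)^m\le e^{\sigma m}$, and each $\bz$ with $\|\bz\|_0\le\sigma m$ has weight at least $(\sigma/2)^{\sigma m}$. Hence there are at most $(2e/\sigma)^{\sigma m}$ such vectors.

For one such $\bz$ and one $\bw\in\Net$, the variable $\ip{\bA^\T\bz}{\bw}$ is a centered Gaussian with variance at most $\sigma m$. Put $s=\psi(\sigma)+\delta/2$. Since $\psi(\sigma)\ge\sigma$, we have $s^2\ge\sigma^2\log(2e/\sigma)+\sigma\delta$, and so
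\[
\Pr\bigl(\ip{\bA^\T\bz}{\bw}>\sqrt2\,sm\bigr)\le e^{-s^2m/\sigma}\le(2e/\sigma)^{-\sigma m}e^{-\delta m}.
\]
By \eqref{eq:union}, with probability at least $1-\rho/3$ this happens for no pair $(\bz,\bw)$. In that case, replacing the maximizer in $\|\bA^\T\bz\|_{\K}$ by its neighbor from \eqref{eq:net} gives
\[
\|\bA^\T\bz\|_{\K}\le\sqrt2\,sm+\delta^2\|\bA^\T\bz\|_{\K}.
\]
As $\delta^2\le\frac14$, it follows that $\frac1m\|\bA^\T\bz\|_{\K}\le\frac43\sqrt2\,s\le2s=2\psi(\sigma)+\delta$.
\end{proof}

\section{Proof of the Deterministic Result, Lemma~\ref{lem:threshold}}\label{app:det}

\begin{proof}
Write $\bv=\xt{t}$ and $\bp=T_k(\bv)$. If $\bv=\mathbf 0$, the claimed bound equals $4$ and holds trivially. Otherwise $\bp\ne\mathbf 0$. Since $\bp$ is a nearest $k$-sparse vector to $\bv$, we have $\|(\bp-\bx)-(\bv-\bx)\|_2^2\le\|\bv-\bx\|_2^2$. Expanding, and using $\bp-\bx\in\Sigma^n_{2k}$, gives
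\[
\|\bp-\bx\|_2^2\le2\ip{\bv-\bx}{\bp-\bx}\le2\|\bv-\bx\|_{\K}\|\bp-\bx\|_2 .
\]
Thus $\|\bp-\bx\|_2\le2\|\bv-\bx\|_{\K}$. Normalization moves $\bp$ by $\bigl|\|\bp\|_2-1\bigr|\le\|\bp-\bx\|_2$, so it at most doubles the distance to $\bx$.
\end{proof}

\end{document}
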